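\documentclass[10pt]{article}
\usepackage[a4paper,margin=2cm]{geometry}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,enumerate,xspace,hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\DeclareMathOperator{\cost}{cost}
\DeclareMathOperator{\cut}{cut}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\csp}[1]{\ensuremath{\mathrm{CSP}(#1)}}
\newcommand{\mincsp}[1]{\ensuremath{\mathrm{MinCSP}(#1)}}
\newcommand{\NEQ}{\ensuremath{\mathsf{NEQ}_3}\xspace}
\newcommand{\NAE}{\ensuremath{\mathsf{NAE}_3}\xspace}
\newcommand{\djcut}{\textsc{Disjunctive Multicut}\xspace}
\newcommand{\mdt}{\textsc{Triple Multicut}\xspace}
\newcommand{\vmc}{\textsc{Vertex Multicut}\xspace}
\newcommand{\problem}[3]{\begin{center}\fbox{\parbox{0.94\linewidth}{#1\\[3pt]
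  \textsc{Instance:} #2\\ \textsc{Parameter:} $k$.\\ \textsc{Question:} #3}}\end{center}}

\title{A Short Proof of the Parameterized Classification of Equality MinCSP}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
  Osipov and Wahlstr\"om proved a trichotomy for MinCSP over finite equality languages, parameterized by the number of violated constraints. Each such problem is FPT, or is W[1]-hard and has a constant-factor FPT-approximation, or has no such approximation unless FPT=W[2]. We give a simpler proof of the whole trichotomy. For \djcut with lists of length $d$, we replace iterated shadow covering by $d+1$ rounds of linear programming and the pigeonhole principle. This also gives the ratio $4d^2$. For \mdt, we replace flow augmentation by a Ramsey argument that reduces the problem to ordinary \textsc{Multicut}. All W[1]-hard cases follow from one direct reduction from \textsc{Clique}, and the gadgets are read off from the partition lattice.
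\end{abstract}

\section{Introduction}
\label{sec:intro}

A \emph{constraint language} $\Gamma$ is a set of relations over a common domain. An instance of \csp{\Gamma} applies relations from $\Gamma$ to tuples of variables, and asks for an assignment under which all these constraints hold. In \mincsp{\Gamma}, up to $k$ constraints may fail, and $k$ is the natural parameter.

Infinite domains let this framework express cut problems in which the number of resulting pieces is not fixed. The basic example is that of \emph{equality languages}. Their domain is $\NN$, and whether a tuple belongs to a relation depends only on which of its entries coincide. For instance, \textsc{Edge Multicut} is expressed with a breakable equality for each edge and an unbreakable disequality for each pair to be separated. Osipov and Wahlstr\"om~\cite{OW} determined the parameterized complexity and approximability of \mincsp{\Gamma} for all finite equality languages. This paper gives a new proof of their theorem.

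\subsection{Related work}

Bodirsky and K\'ara~\cite{BK} classified \csp{\Gamma} for equality languages. The fixed-parameter tractability of \textsc{Multicut} is due to Marx and Razgon~\cite{MR14} and to Bousquet, Daligault and Thomass\'e~\cite{BDT}; see~\cite{Chu} for a recent faster algorithm.

The only earlier proof of the MinCSP classification that we know of is that of~\cite{OW}. Its exact algorithm goes through the Boolean MinCSP theorem of Kim et al.~\cite{KKPW}, which rests on flow augmentation. Its approximation algorithm repeatedly applies iterative compression, a multiway cut algorithm, random covering of shadows~\cite{MR14,CCHM} and rules for rewriting requests. Its W[1]-hardness results use five reductions from three problems, including \textsc{Steiner Multicut}~\cite{BHML} and \textsc{Split Paired Cut}~\cite{DJOOW}. It also uses the algebraic study of equality languages by Bodirsky, Chen and Pinsker~\cite{BCP}.

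We keep from~\cite{OW} the two intermediate cut problems, the reductions to them, and the chain construction for \textsc{Hitting Set}. Our selector in Section~\ref{ssec:clique} is a variant of their choice gadget, and the way selectors are arranged follows the hardness proof for paired cuts in~\cite{MR09}.

The rounding in Section~\ref{sec:djcut} uses ball cutting in the style of Garg, Vazirani and Yannakakis~\cite{GVY}. Keeping a disjunct of fractional value at least $1/d$ is familiar from rectangle stabbing~\cite{GIK}. Guessing how a small approximate multicut is partitioned is standard~\cite{MR09,MR14}, and so is obtaining such a multicut from a linear program~\cite{Gupta,ALLS}. Section~\ref{sec:triple} uses the known anti-isolation lemma (see~\cite{PW}), whose short proof we include.

\subsection{Our results}

Every equality relation has a CNF definition with positive literals $x_i=x_j$ and negative literals $x_i\neq x_j$. A relation is
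\begin{itemize}
  \itemsep0em
  \item \emph{constant} if it contains $(1,\dots,1)$;
  \item \emph{Horn} if it has a definition with at most one positive literal per clause;
  \item \emph{negative} if it has a definition in which positive literals occur only as unit clauses;
  \item \emph{strictly negative} if it has a definition without positive literals;
  \item \emph{split} if its arguments can be partitioned into $P\neq\emptyset$ and $Q$ so that it says: all arguments in $P$ have the same value, and no argument in $Q$ has this value.
\end{itemize}
A language has one of these properties if all its relations do. The ternary relations \NEQ and \NAE say ``pairwise distinct'' and ``not all equal'', respectively. As in~\cite{OW}, relations are assumed to be neither empty nor complete and to depend on all their arguments.

\begin{theorem}[Osipov and Wahlstr\"om~\cite{OW}]
  \label{thm:main}
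  Let $\Gamma$ be a finite equality language. If $\Gamma$ is constant or strictly negative, then \mincsp{\Gamma} is in P. Otherwise the following hold.
  \begin{enumerate}
    \itemsep0em
    \item If every relation of $\Gamma$ is split or \NEQ, then \mincsp{\Gamma} is FPT.
    \item If $\Gamma$ is negative and some relation is neither split nor \NEQ, then \mincsp{\Gamma} is W[1]-hard and has a constant-factor FPT-approximation.
    \item If $\Gamma$ is Horn but not negative, then \textsc{Hitting Set} has a cost-preserving reduction to \mincsp{\Gamma}.
    \item If $\Gamma$ is not Horn, then \csp{\Gamma} is NP-hard.
  \end{enumerate}
  In the last two cases there is no constant-factor FPT-approximation unless FPT=W[2].
\end{theorem}

The algorithms concern two problems introduced in~\cite{OW}. In both, some vertices may be marked undeletable, and $Z$ ranges over sets of deletable vertices. We say that $Z$ \emph{violates} a triple of vertices if two of its entries lie in one component of $G-Z$. It \emph{separates} a request $st$ if it meets every $s$--$t$ path, ends included; we allow $s=t$.

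\problem{\mdt}{A graph $G$, a multiset $\cT$ of ordered triples of vertices, and an integer $k$.}{Is there a set $Z$ such that $|Z|$ plus the number of triples violated by $Z$ is at most $k$?}

\begin{theorem}
  \label{thm:triple}
  \mdt is FPT.
\end{theorem}

\problem{\djcut}{A graph $G$, a family $\cL$ of lists of at most $d$ requests each, and an integer $k$.}{Is there a set $Z$ of size at most $k$ that separates some request of every list?}

\begin{theorem}
  \label{thm:djcut}
  There is a deterministic algorithm for \djcut, running in time $2^{(dk)^{O(1)}}n^{O(1)}$ on inputs of size $n$, that either finds a solution of size at most $4d^2k$ or correctly reports that there is none of size at most $k$.
\end{theorem}

Theorem~\ref{thm:djcut} replaces the most technical part of~\cite{OW}, and its proof needs nothing beyond linear programming. Its ratio is quadratic in $d$, whereas the earlier algorithm doubles its budget in each round. Theorem~\ref{thm:triple} is proved by a Turing reduction to \vmc. We take the algorithm for \textsc{Multicut} as given; any proof of Theorem~\ref{thm:main} must cite or reprove such an algorithm, since \textsc{Edge Multicut} falls under its first case. No lemma of~\cite{OW} is assumed. The additional results of~\cite{OW} on singleton expansions and on a faster approximation for \textsc{Steiner Multicut} are not part of Theorem~\ref{thm:main}, and we do not treat them.

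\paragraph{Roadmap.}
Section~\ref{sec:prelim} fixes notation and states the results we cite. Section~\ref{sec:class} derives Theorem~\ref{thm:main} from Theorems~\ref{thm:triple} and~\ref{thm:djcut} and four reductions, which are proved in Section~\ref{sec:reductions}. Sections~\ref{sec:triple} and~\ref{sec:djcut} contain the two algorithms, and Section~\ref{sec:discuss} closes with two questions.

\section{Preliminaries}
\label{sec:prelim}

\paragraph{Graph Separation.}
We write $N(C)$ for the set of vertices outside $C$ with a neighbour in $C$. \vmc is \djcut with $d=1$.

\begin{theorem}[{\cite[Theorem~1.1]{MR14}}]
  \label{thm:multicut}
  A solution to \vmc of size at most $k$, if one exists, can be found in time $2^{O(k^3)}n^{O(1)}$.
\end{theorem}

Undeletable vertices are simulated as usual, by cliques of $k+1$ twins that inherit all requests.

An \emph{$x$--$y$ separator} is a set of vertices other than $x,y$ that meets all $x$--$y$ paths. It is \emph{important} if it is inclusion-minimal and no $x$--$y$ separator of at most the same size leaves a strictly larger component containing $x$.

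\begin{theorem}[{\cite{Marx06,CLL}; see \cite[Chapter~8]{book}}]
  \label{thm:important}
  There are at most $4^k$ important $x$--$y$ separators of size at most $k$, and they can be listed in time $4^kn^{O(1)}$.
\end{theorem}

\paragraph{Constraint Satisfaction.}
Each constraint of a MinCSP instance is \emph{soft} or \emph{crisp}, and constraints may be repeated. An assignment must satisfy the crisp constraints, and its \emph{cost} is the number of soft ones it violates. We ask for an assignment of cost at most $k$. For this question, a crisp constraint is the same as $k+1$ soft copies.

A \emph{gadget} is a set of constraints on some primary variables and some auxiliary variables. It \emph{defines} the relation consisting of those values of the primary variables that extend to a satisfying assignment. Every use of a gadget gets its own auxiliary variables. A crisp gadget thus simulates a crisp constraint, and a gadget consisting of one soft constraint simulates a soft constraint.

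\begin{theorem}[{\cite[Theorem~1]{BK}}]
  \label{thm:bk}
  If an equality language $\Gamma$ is neither constant nor Horn, then \csp{\Gamma} is NP-hard.
\end{theorem}

\paragraph{Approximation.}
A \emph{factor-$c$ FPT-approximation} runs in time $f(k)n^{O(1)}$, accepts if the optimum is at most $k$, and rejects if it exceeds $ck$. A \emph{cost-preserving reduction} is a polynomial-time reduction that keeps the optimum and maps solutions back without increasing their cost. We use that \textsc{Clique} is W[1]-hard and \textsc{Hitting Set} is W[2]-hard~\cite{book}, as well as the following.

\begin{theorem}[\cite{LRSW}]
  \label{thm:hs}
  Unless FPT=W[2], \textsc{Hitting Set} (equivalently, \textsc{Set Cover}) has no constant-factor FPT-approximation.
\end{theorem}

\section{Classification for Equality Constraint Languages}
\label{sec:class}

Call $\Gamma$ \emph{nontrivial} if it is neither constant nor strictly negative. The classification consists of the two algorithms and the following reductions.

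\begin{lemma}[Section~\ref{ssec:clique}]
  \label{lem:w1}
  If $\Gamma$ is nontrivial and contains a negative relation that is neither split nor \NEQ, then \mincsp{\Gamma} is W[1]-hard.
\end{lemma}

\begin{lemma}[Section~\ref{ssec:hs}]
  \label{lem:w2}
  If $\Gamma$ is nontrivial and contains a Horn relation that is not negative, then \textsc{Hitting Set} has a cost-preserving reduction to \mincsp{\Gamma}.
\end{lemma}

\begin{lemma}[Section~\ref{ssec:variants}]
  \label{lem:to-triple}
  If every relation of $\Gamma$ is split or \NEQ, then \mincsp{\Gamma} reduces to \mdt with the same parameter.
\end{lemma}

\begin{lemma}[Section~\ref{ssec:variants}]
  \label{lem:to-djcut}
  If $\Gamma$ is finite and negative, then there are constants $d,h$ and a polynomial-time map from instances of \mincsp{\Gamma} to instances of \djcut with lists of length at most $d$, under which the optimum does not decrease and grows by a factor of at most $h$.
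\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
  If $\Gamma$ is constant, a constant assignment satisfies everything. If $\Gamma$ is strictly negative, an injective assignment satisfies every constraint that is satisfiable on its own. Now let $\Gamma$ be nontrivial. Case~1 follows from Lemma~\ref{lem:to-triple} and Theorem~\ref{thm:triple}. In case~2, hardness is Lemma~\ref{lem:w1}, and Lemma~\ref{lem:to-djcut} with Theorem~\ref{thm:djcut} gives the factor $4d^2h$. Case~3 is Lemma~\ref{lem:w2}, and its inapproximability follows from Theorem~\ref{thm:hs}. Case~4 is Theorem~\ref{thm:bk}. There, an FPT-approximation run with $k=0$ would give P=NP, and hence FPT=W[2].
\end{proof}

\section{Reductions}
\label{sec:reductions}

\subsection{Expressive Power of Equality Relations}
\label{ssec:expressive}

The \emph{pattern} of a tuple is the partition of its positions according to equal values. We identify a relation $R$ with its set of patterns, and write $\rho\le\pi$ if $\rho$ refines $\pi$. Let $R_\rho$ be the $R$-constraint that has one variable for each block of $\rho$, placed at all positions of that block. Its satisfying assignments correspond to the patterns $\pi\ge\rho$ in $R$. Let $\nu_\sigma$ be the disjunction of the literals $x_i\neq x_j$ over all distinct $i,j$ in a common block of $\sigma$. This clause excludes exactly the patterns $\pi\geq\sigma$.

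\begin{lemma}
  \label{lem:eq-neq}
  A nontrivial language simulates crisp disequalities, and both soft and crisp equalities.
\end{lemma}
\begin{proof}
  Take a relation $R$ that is not constant and a maximal $\pi\in R$. The constraint $R_\pi$ has at least two variables and says that they are pairwise distinct. Choosing two of them as primary defines $\neq$.

  Next take a relation $R$ that is not strictly negative. It is not closed under refinement, for otherwise the clauses $\nu_\sigma$ with $\sigma\notin R$ would define it. So some $\pi\in R$ arises from some $\sigma\notin R$ by merging two blocks. Let $x,y$ be the variables of these blocks in $R_\sigma$, and add crisp disequalities between all other pairs of variables of $R_\sigma$. All values of $x,y$ extend to satisfy these disequalities. The resulting pattern is $\pi$ if $x=y$ and $\sigma$ otherwise. Making $R_\sigma$ soft or crisp therefore gives a soft or crisp equality.
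\end{proof}

A Horn clause says that some equalities imply another equality, or cannot all hold. Hence a Horn relation $R$ is closed under coarsest common refinements, and has a least pattern $\pi_0$. Call $R$ \emph{convex} if $\pi_0\le\sigma\le\pi\in R$ implies $\sigma\in R$. Call $\sigma$ an \emph{obstruction} if it is minimal subject to $\sigma\geq\pi_0$ and $\sigma\notin R$.

A negative relation is convex: $\sigma$ inherits the positive unit clauses from $\pi_0$ and the remaining clauses from $\pi$. Conversely, a convex relation is defined by
\begin{equation}
  \label{eq:def}
  \text{the equalities of $\pi_0$, together with the clauses $\nu_\sigma$ for all obstructions $\sigma$.}
\end{equation}
Thus a Horn relation is negative if and only if it is convex.

\begin{lemma}
  \label{lem:Q}
  Let $R$ be negative and neither split nor \NEQ. Then a single $R$-constraint defines a relation $Q$ of one of three types. In type~A, $Q=\NAE$. In types~B and~C, $Q(x,y,x',y')$ implies a formula $\varphi$, and is equivalent to $\varphi$ whenever the values of $x,y$ avoid those of $x',y'$. Here
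  \[
    \varphi=(x\neq y\ \lor\ x'\neq y')\ \text{ in type B},\qquad
    \varphi=(x\circ y\ \land\ x'\circ' y')\ \text{ with }\circ,\circ'\in\{=,\neq\}\text{ in type C}.
  \]
\end{lemma}
\begin{proof}
  Suppose an obstruction $\sigma$ has at least two blocks fewer than $\pi_0$. Choose $\rho$ with $\pi_0\le\rho\le\sigma$ that has exactly two blocks more than $\sigma$. Then $\sigma$ merges either three variables of $R_\rho$ or two disjoint pairs of them; make these primary. Every pattern $\pi$ with $\rho\le\pi<\sigma$ is in $R$ by minimality, and no pattern $\pi\geq\sigma$ is in $R$ by convexity. Giving the auxiliary variables distinct new values shows that we get type~A or~B, respectively.

  Otherwise every obstruction merges just two blocks of $\pi_0$. Form a graph on the blocks of $\pi_0$ with an edge for each obstruction and a loop at each block of size at least two. By~\eqref{eq:def}, $R$ says that each block is constant and that adjacent distinct blocks differ. Every block lies on an edge or loop, since $R$ depends on all its arguments. If the edges and loops pairwise intersect, then they share a vertex or form a triangle, and $R$ is split or \NEQ. So two of them are disjoint. For each of these two, pick two positions of $R$, one at each end (distinct positions of the block, for a loop). Then $R$ implies a literal on each pair. Values that satisfy both literals, and are disjoint between the pairs, have the same pattern as $\pi_0$ has on these positions. They therefore extend to a tuple of $R$, and we get type~C.
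\end{proof}

\begin{lemma}
  \label{lem:F}
  Let $R$ be Horn but not negative. Then a gadget over $R$ defines a relation $F(a,b,c)$ in which $a=b$ implies $a=c$, and which holds whenever $a,b,c$ are all equal or pairwise distinct.
\end{lemma}
\begin{proof}
  As $R$ is not convex, some obstruction $\sigma$ lies below a member of $R$. Let $\pi>\sigma$ be the least such member, which exists by closure under common refinements. Choose $\rho\geq\pi_0$ such that $\sigma$ merges two blocks of $\rho$, and let $a,b$ be their variables in $R_\rho$. By minimality $\rho\in R$. So $R_\rho$ is satisfied by injective assignments and by those with pattern $\pi$, and under $R_\rho$ the equality $a=b$ implies all equalities of $\pi$.

  If $\pi$ merges a third variable $c$ with $a,b$, then $R_\rho$ with primary variables $a,b,c$ defines $F$. Otherwise $\pi$ merges two other variables $c,e$ in a different block. We obtain a relation $H(a,b,c,e)$ in which $a=b$ implies $c=e$, and which holds if the arguments are pairwise distinct or if $a=b\neq c=e$. Put
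  \[
    F(a,b,c)\equiv\exists p,q\ \ H(a,b,p,q)\land H(p,q,a,c).
  \]
  Then $a=b$ implies $p=q$ and hence $a=c$. If $a,b,c$ are all equal, give $p,q$ one new value. If they are pairwise distinct, give $p,q$ two new values.
\end{proof}

\subsection{Hardness from Clique}
\label{ssec:clique}

\begin{proof}[Proof of Lemma~\ref{lem:w1}]
  We use $=$ and $\neq$ from Lemma~\ref{lem:eq-neq} and $Q$ from Lemma~\ref{lem:Q}. Let $(G,k)$ be an instance of \textsc{Clique}, where $k\geq2$ and $G$ has an edge. Replace each edge by two opposite arcs, and list the arcs as $e_1,\dots,e_m$ so that arcs with the same tail are consecutive. Let $p^*$ be the index of the reverse of $e_p$. Set $w=\binom k2+1$, and let the budget be $2k(k-1)w+\binom k2$.

  \emph{Selectors.} Create variables $s_i,t_i$ for $1\le i\le k$. For each ordered pair $i\neq j$, the \emph{selector} $ij$ consists of two paths of variables $a_0,\dots,a_m$ and $b_0,\dots,b_m$, with superscript $ij$ when needed. The first runs from $s_i$ to $t_i$, the second from $t_i$ to $s_i$, and the inner variables are new. Add $w$ soft equalities between any two consecutive variables of a path, and the crisp constraints $a_p\neq b_p$ for $0\le p\le m$. In particular $s_i\neq t_i$.

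  Each of the $2k(k-1)$ paths must change value somewhere, so within the budget each changes value exactly once. The disequalities force both paths of a selector to change at the same index. Hence the selector \emph{selects} some $c\in\{1,\dots,m\}$, meaning that
  \[
    (a_p,b_p)=(s_i,t_i)\text{ for }p<c,\qquad (a_p,b_p)=(t_i,s_i)\text{ for }p\geq c.
  \]
  The pair $D_p=(a_{p-1},a_p)$ has different values exactly when $p=c$. The pair $E_p=(a_{p-1},b_p)$ has equal values exactly when $p=c$, and then both equal $s_i$.

  \emph{Tails.} Whenever $e_p$ and $e_{p+1}$ have different tails, add crisp equalities $a^{ij}_p=a^{ij'}_p$ for all $i$ and all $j,j'\neq i$. These hold exactly when, for each $i$, all selectors $ij$ select arcs with the same tail.

  \emph{Links.} For each $i<j$ we link the selectors $ij$ and $ji$, according to the type of $Q$. Let $c$ and $c'$ denote the indices they select.
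  \begin{enumerate}[(A)]
    \item Add the crisp constraints $s_i=s_j$ and, for all $p$, $Q(E^{ij}_p,a^{ji}_{p^*})$ and $Q(E^{ij}_p,b^{ji}_{p^*-1})$. The $Q$-constraints with $p\neq c$ hold. The two with $p=c$ say that $c'\le c^*$ and $c'\geq c^*$.
    \item Add the crisp constraints $Q(E^{ij}_p,E^{ji}_{q^*})$ for all $p\neq q$. One of them is violated unless $c'=c^*$.
    \item For each $p$ add one soft $Q$-constraint. Its first pair is $D^{ij}_p$ if $\circ$ is $=$, and $E^{ij}_p$ otherwise. Its second pair is $D^{ji}_{p^*}$ if $\circ'$ is $=$, and $E^{ji}_{p^*}$ otherwise. The formula $\varphi$ fails exactly when $p=c$ or $p^*=c'$. So the link costs at least one, and at least two unless $c'=c^*$.
  \end{enumerate}

  Suppose an assignment meets the budget. The selectors leave only $\binom k2$ for the $\binom k2$ links, so in every type each link has $c'=c^*$. Let $v_i$ be the common tail of the arcs selected by the selectors $ij$. Then selector $ij$ selects an arc from $v_i$ to $v_j$, so $v_1,\dots,v_k$ is a clique.

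  Conversely, given a clique $v_1,\dots,v_k$, let selector $ij$ select the arc from $v_i$ to $v_j$. In type~A, set all $s_i$ to $1$ and all $t_i$ to $2$; the links then hold. In types~B and~C, give the variables $s_i,t_i$ a total of $2k$ distinct values. Then $Q$ agrees with $\varphi$ in every link, so a link holds in type~B and costs exactly one in type~C. The budget is met.
\end{proof}

\subsection{Hardness from Hitting Set}
\label{ssec:hs}

\begin{proof}[Proof of Lemma~\ref{lem:w2}]
  We use Lemmas~\ref{lem:eq-neq} and~\ref{lem:F}. Create a variable $z$, and for each element $v$ a variable $x_v$ with a soft constraint $x_v=z$. For each set $\{v_1,\dots,v_\ell\}$ to be hit, let $y_0$ be $z$, create variables $y_1,\dots,y_\ell$, and add the crisp constraints
  \[
    F(y_{j-1},x_{v_j},y_j)\quad(1\le j\le\ell),\qquad y_\ell\neq z.
  \]
  If all $x_{v_j}$ equal $z$, then by induction all $y_j$ equal $z$, which is forbidden. So the elements whose soft constraints are violated form a hitting set.

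  Conversely, let $S$ be a hitting set. Give $x_v$ a new value for each $v\in S$, and the value of $z$ for each $v\notin S$. In each chain, give $y_j$ the value of $z$ if $v_1,\dots,v_j\notin S$, and a new value otherwise. The arguments of each $F$-constraint are all equal or pairwise distinct, and $y_\ell\neq z$. The cost is $|S|$.
\end{proof}

\subsection{Reductions to Multicut Variants}
\label{ssec:variants}

Both reductions turn the variables into undeletable vertices. A deletion set $Z$ \emph{induces} an assignment in which two variables are equal exactly when they lie in one component of $G-Z$.

\begin{proof}[Proof of Lemma~\ref{lem:to-triple}]
  Replace each crisp constraint by $k+1$ soft copies. Turn each \NEQ-constraint into a triple, and add an isolated vertex $o$. For each split constraint $c$, add a deletable vertex $z_c$ adjacent to the variables of its part $P$. For each variable $q$ of its other part, add $k+1$ copies of the triple $(z_c,q,o)$.

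  Given an assignment of cost at most $k$, delete $z_c$ for every violated split constraint $c$. Variables in a common component then have equal values, so the only violated triples come from violated \NEQ-constraints. Conversely, a solution $Z$ violates no triple $(z_c,q,o)$. Its induced assignment therefore satisfies each split constraint $c$ with $z_c\notin Z$, and each \NEQ-constraint whose triple is not violated.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:to-djcut}]
  Fix negative definitions of the relations, each with at most $h$ clauses of fewer than $d$ literals. For every clause $C$ of every constraint, add a vertex $z_C$, deletable if the constraint is soft. If $C$ is $u=v$, join $z_C$ to $u$ and $v$. If $C$ is $\bigvee_i s_i\neq t_i$, add the list consisting of the requests $s_it_i$ and the request $z_Cz_C$.

  Given an assignment of cost $k$, delete $z_C$ for each of the at most $hk$ violated clauses. Variables in a common component then have equal values, so every list has a separated request. Conversely, the assignment induced by a solution $Z$ satisfies every clause $C$ with $z_C\notin Z$, and so has cost at most $|Z|$.
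\end{proof}

\section{Triple Multicut}
\label{sec:triple}

Say that $Z$ \emph{collapses} a triple if all three entries lie in one component of $G-Z$. If a triple is treated as three separate pairs, its cost is overestimated only when it is collapsed. We show that only boundedly many triples can be collapsed by solutions, so that these can be guessed.

Fix a vertex $x$. A \emph{$k$-region} is a connected vertex set $C$ with $x\in C$ and $|N(C)|\le k$. Let $Y$ be a vertex set not containing $x$. After adding a new vertex $y$ adjacent to all of $Y$, the neighbourhood of any maximal $k$-region disjoint from $Y$ is an important $x$--$y$ separator. Theorem~\ref{thm:important} thus gives the following.
\begin{itemize}
  \item[$(*)$] In FPT time we can list at most $4^k$ many $k$-regions disjoint from $Y$, such that every $k$-region disjoint from $Y$ is contained in a listed one.
\end{itemize}

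\begin{lemma}[Anti-isolation; see~\cite{PW}]
  \label{lem:anti}
  Let $u_1,\dots,u_s$ be vertices and $C_1,\dots,C_s$ be $k$-regions such that $u_i\in C_j$ if and only if $i=j$. Then $s\le(k+1)4^{k+1}$.
\end{lemma}
\begin{proof}
  Attach a new leaf $u_i'$ to each $u_i$, and let $Y$ be the set of these leaves. Each $C_i$ is now a $(k+1)$-region disjoint from $Y$. So $u'_i$ is a neighbour of one of the at most $4^{k+1}$ regions given by~$(*)$, and each of these has at most $k+1$ neighbours.
\end{proof}

Let $\cS$ be a multiset of triples and $\tau\in\cS$. A \emph{witness for $\tau$ in $\cS$} is a $k$-region $C$ that contains all entries of $\tau$, such that at most $k$ members of $\cS$ have two or more entries in $C$. Put $s=(k+1)4^{k+1}+1$ and $M=4^{4s}$. By Ramsey's theorem, every $4$-colouring of the pairs of an $M$-element set has a monochromatic subset of size $s$.

\begin{lemma}
  \label{lem:candidates}
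  In FPT time we can compute a submultiset $\cT_x\subseteq\cT$ of size less than $M$ that contains every triple with a witness in $\cT$.
\end{lemma}
\begin{proof}
  We claim that any multiset $\cS=\{\tau_1,\dots,\tau_M\}$ has a member with no witness in $\cS$. Suppose each $\tau_i$ has a witness $C_i$. Give the pair $\{i,j\}$ colour $0$ if $\tau_i$ has at least two entries in $C_j$, or $\tau_j$ has at least two entries in $C_i$. Otherwise each of the two triples has at most one entry in the other's witness. Then there is a position $p\in\{1,2,3\}$ such that the $p$th entry of $\tau_i$ is outside $C_j$ and the $p$th entry of $\tau_j$ is outside $C_i$. Give the pair colour $p$.

  Take $s$ indices whose pairs have one colour. Colour $0$ gives $\binom s2\le ks$, since each witness accounts for at most $k$ such pairs. This is false as $s>2k+1$. A colour $p\geq1$ contradicts Lemma~\ref{lem:anti}, applied to the $p$th entries. This proves the claim.

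  We can also find a member without a witness. Let $U$ be the set of at most $3M$ entries of $\cS$. Whether a $k$-region $C$ is a witness depends only on $C\cap U$. For $Y=U\setminus C$, the listed region containing $C$ has the same intersection with $U$. So it suffices to inspect the regions listed by~$(*)$ for all $Y\subseteq U\setminus\{x\}$.

  Now start with $\cT_x=\cT$. While $|\cT_x|\geq M$, pick $M$ of its members as $\cS$, and discard from $\cT_x$ one that has no witness in $\cS$. A witness in $\cT$ is also a witness in $\cS$, so the discarded triple has no witness in $\cT$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:triple}]
  Let $\cost(Z)$ be $|Z|$ plus the number of triples violated by $Z$. The \emph{pair cost} of $Z$ instead charges one for each of the three pairs of entries of a triple that $Z$ does not separate. It equals $\cost(Z)$ plus twice the number of collapsed triples. Finding a set of pair cost at most a given bound is an instance of \vmc: for each such pair $u,v$, attach a new deletable leaf $u'$ to $u$ and add the request $u'v$. We use Theorem~\ref{thm:multicut} in the first and last of the following steps.
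  \begin{enumerate}
    \itemsep0em
    \item Find a set $Z_0$ of pair cost at most $3k$, and reject if there is none. Let $X$ consist of $Z_0$ and the entries of the triples that $Z_0$ violates. Then $|X|\le 9k$.
    \item Compute $\cT_x$ for every $x\in X$ by Lemma~\ref{lem:candidates}.
    \item Accept if, for some $\cD\subseteq\bigcup_{x\in X}\cT_x$, the instance $(G,\cT\setminus\cD)$ has a set of pair cost at most $k-|\cD|$. Otherwise reject.
  \end{enumerate}
  There are at most $2^{9kM}$ choices of $\cD$, so the running time is FPT. A set found in step~3 has cost at most $k$ in $(G,\cT)$, so acceptance is correct.

  Conversely, suppose $\cost(Z)\le k$. Then $Z$ has pair cost at most $3k$, and step~1 succeeds. Let $\cD$ consist of the triples collapsed by $Z$. In $(G,\cT\setminus\cD)$, the pair cost of $Z$ is at most $k-|\cD|$. It remains to show that step~3 tries this $\cD$. Let $\tau\in\cD$ lie in the component $C$ of $G-Z$. Either $C$ meets $Z_0$, or it is connected in $G-Z_0$, in which case $Z_0$ violates $\tau$. In both cases $C$ contains some $x\in X$. Moreover $N(C)\subseteq Z$, and $Z$ violates every triple with two entries in $C$. So, with respect to $x$, the set $C$ is a witness for $\tau$ in $\cT$, and $\tau\in\cT_x$.
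\end{proof}

\section{Disjunctive Multicut}
\label{sec:djcut}

We assume $d\geq2$, as the case $d=1$ is Theorem~\ref{thm:multicut}. The algorithm solves a linear relaxation that is required to be integral on a small set $T$ of terminals. Requests whose paths all pass through $T$ can then be rounded at constant loss. The other requests can be rounded at a loss depending on $k$. We use that expensive cut only to enlarge $T$, and solve the relaxation again.

\subsection{The Relaxation}

Let $V=V(G)$ and $T\subseteq V$. The program $\mathrm{P}(T)$ asks for a symmetric function $\delta\colon V\times V\to[0,1]$ such that
\begin{enumerate}[(P1)]
  \itemsep0em
  \item $\sum_{v}\delta(v,v)\le k$, and $\delta(v,v)=0$ for every undeletable $v$;
  \item $\delta(u,w)\le\delta(u,v)+\delta(v,w)$ for all $u,v,w$;
  \item $\delta(u,w)\le\delta(u,v)+\delta(w,w)$ for all $u$ and all adjacent $v,w$;
  \item $\sum_{st\in L}\delta(s,t)\geq1$ for every $L\in\cL$;
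  \item $\delta(u,v)\in\{0,1\}$ for all $u,v\in T$.
\end{enumerate}
If $Z$ is a solution of size at most $k$, put $\delta(u,v)=1$ when $Z$ separates $uv$ and $\delta(u,v)=0$ otherwise. In particular, $\delta(v,v)$ indicates whether $v\in Z$. This satisfies $\mathrm P(T)$ for every $T$. We can solve $\mathrm P(T)$ by trying the at most $2^{|T|^2}$ choices in~(P5), each of which leaves a linear program.

Fix a solution $\delta$ of $\mathrm P(T)$. Call a request $st$ \emph{far} if $\delta(s,t)\geq1/d$. By~(P4), every list contains a far request.

\subsection{Two Ways of Rounding}

For $A\subseteq V$, let $\delta(A,v)=\min_{a\in A}\delta(a,v)$. Given a radius $\theta$, define
\[
  B(A)=\{v:\delta(A,v)\le\theta\},\qquad \cut(A)=\bigl(A\cup N(B(A))\bigr)\setminus B(A).
\]
Both sets are empty if $A$ is. A path that avoids $\cut(A)$ and meets $A\cup B(A)$ lies entirely in $B(A)$.

\begin{lemma}
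  \label{lem:ball}
  For every $A$ we can find in polynomial time a radius $\theta\in[\frac1{4d},\frac1{2d})$ for which $\cut(A)$ consists of at most $4dk$ vertices, all of them deletable.
\end{lemma}
\begin{proof}
  Every $v\in\cut(A)$ satisfies $\delta(A,v)-\delta(v,v)\le\theta<\delta(A,v)$. For $v\in A$ the left side is at most $0$, and for $v\in N(B(A))$ we use~(P3). Hence $\delta(v,v)>0$ and $v$ is deletable. For uniformly random $\theta$ in the interval, $v$ lies in $\cut(A)$ with probability at most $4d\,\delta(v,v)$. By~(P1) the expected size of the cut is at most $4dk$. There are at most $|V|+1$ different balls, and we try them all.
\end{proof}

From now on, $B(A)$ and $\cut(A)$ refer to this radius.

\begin{lemma}
  \label{lem:cheap}
  Every far request separated by $T$ is also separated by $\cut(T)$.
\end{lemma}
\begin{proof}
  Suppose $T$ separates $st$ and some $s$--$t$ path avoids $\cut(T)$. The path meets $T$, so it lies in $B(T)$. For each vertex $v$ on it, choose $a_v\in T$ with $\delta(a_v,v)\le\theta$. By~(P2), $\delta(v,v)\le2\theta$. For consecutive vertices $u,v$, conditions (P2) and~(P3) give
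  \[
    \delta(a_u,a_v)\le\delta(a_u,u)+\delta(v,v)+\delta(v,a_v)\le4\theta<1,
  \]
  so $\delta(a_u,a_v)=0$ by~(P5). Applying~(P2) along the path gives $\delta(s,t)\le2\theta<1/d$. Thus $st$ is not far.
\end{proof}

\begin{lemma}
  \label{lem:expensive}
  In polynomial time we can find a set $X$ of at most $(4dk)^2$ vertices that separates all far requests.
\end{lemma}
\begin{proof}
  Start with $X=\emptyset$. While $G-X$ contains a path $P$ joining the ends of a far request $st$, add $\cut(\{s\})$ to $X$. It suffices to show that this happens at most $4dk$ times.

  The vertex $t$ is outside $B(\{s\})$. Let $P'$ be the initial segment of $P$ ending with the first vertex $w$ outside this ball, so that $w\in\cut(\{s\})$. By~(P3) and induction along $P'$,
  \[
    \sum_{v\in P'}\delta(v,v)\ \geq\ \delta(s,w)\ >\ \frac1{4d}.
  \]
  A path chosen later avoids $\cut(\{s\})$, and so avoids $w$. If it met another vertex of $P'$, it would lie in $B(\{s\})$. Its ends would then be at distance less than $1/d$ by~(P2), which is impossible. So the segments $P'$ are pairwise disjoint, and by~(P1) there are at most $4dk$ of them.
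\end{proof}

\subsection{Main Loop}

\begin{proof}[Proof of Theorem~\ref{thm:djcut}]
  Put $T_0=\emptyset$, and do the following for $i=0,1,\dots,d$.
  \begin{enumerate}
    \itemsep0em
    \item Find any solution $\delta_i$ of $\mathrm P(T_i)$. If there is none, reject.
    \item Let $Y_i=\cut(T_i)$ with respect to $\delta_i$.
    \item Let $T_{i+1}=T_i\cup X_i$, where $X_i$ is given by Lemma~\ref{lem:expensive} for $\delta_i$.
  \end{enumerate}
  Return $Y=Y_1\cup\dots\cup Y_d$.

  Rejection is correct, since a solution of size at most $k$ makes every $\mathrm P(T_i)$ feasible. We have $|T_i|\le d(4dk)^2$ for $i\le d$, which gives the running time. By Lemma~\ref{lem:ball}, $Y$ consists of at most $4d^2k$ deletable vertices.

  Finally, consider a list $L$. In each of the $d+1$ rounds one of its at most $d$ requests is far. So some request $st\in L$ is far in two rounds $i<j$. It is separated by $X_i\subseteq T_j$, and therefore by $Y_j$, by Lemma~\ref{lem:cheap}.
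\end{proof}

\section{Discussion}
\label{sec:discuss}

The exactly solvable cases of equality MinCSP all reduce to \textsc{Multicut} by a Turing reduction, and the approximable cases need only linear programming. These proofs are not designed for speed. In particular, the Ramsey argument makes our algorithm for \mdt triply exponential in $k$, which is much slower than the route through flow augmentation. Can the bound in Lemma~\ref{lem:candidates} be made single-exponential? For \djcut, one factor $d$ in the ratio comes from the choice of a far request, and another from the number of rounds. Is a ratio of $O(d)$ achievable in FPT time?

\end{document}
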